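\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\di}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Transonic Shocks in Nozzles of Arbitrary Cross-Section]{Existence and Local Uniqueness of Steady Transonic Shock-Fronts for the Full Euler Equations in Divergent Nozzles of Arbitrary Cross-Section}
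\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every spherical transonic shock in a conical nozzle with an arbitrary smooth cross-section is structurally stable for the steady full Euler equations, in three and more dimensions. The wall, the incoming supersonic flow, and the back pressure may all be perturbed. We assume no symmetry, no compatibility condition on the back pressure, and no condition on the background solution. The perturbed solution exists and is locally unique, and its shock-front moves upstream when the back pressure is raised. In general the flow is not $C^1$ at the edges of the subsonic region. The main point is that the entropy and the vorticity are nevertheless regular up to the wall: since the front meets the wall orthogonally, the singular part of its slope enters the entropy only quadratically.
\end{abstract}
\maketitle

\section{Introduction}

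Courant and Friedrichs \cite{CF} described how a supersonic flow in the divergent part of a nozzle adjusts to a large back pressure by passing through a transonic shock. In a cone this picture is realized by spherically symmetric solutions, and one would like to know that it survives when the symmetry is broken. Chen and Yuan \cite{ChY} studied the question for the three-dimensional full Euler system in a spherical shell, where there is no wall. They proved local uniqueness under a spectral assumption on the background solution, called the S-Condition.

In this paper we prove existence, local uniqueness, and stability in nozzles with walls, under general small perturbations of all the data.

Let $n\ge3$; the physical case is $n=3$. Let $\Sigma$ be either the unit sphere $\mathbf S^{n-1}$ or the closure of a connected subdomain of it with $C^\infty$ boundary. For $0<r^0<r^1$ set
\[
\M=\{x=ry:\ r^0\le r\le r^1,\ y\in\Sigma\}=[r^0,r^1]\times\Sigma .
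\]
The \emph{wall} is $[r^0,r^1]\times\p\Sigma$ and the \emph{exit} is $\{r^1\}\times\Sigma$. The Euclidean metric is denoted by $G_b$. A perturbed nozzle is the image of $\M$ under an embedding which is $C^{2,\beta}$-close to the identity. Pulling back the Euclidean metric, we may keep $\M$ fixed and perturb the metric instead. We allow any metric $G$ on $\M$ that is $C^{1,\beta}$-close to $G_b$. Norms of tensors are those of their Cartesian components.

A state is a triple $U=(p,\rho,u)$ of pressure, density, and velocity. We regard $u$ as a $1$-form and write $u^\sharp$ for the corresponding vector field. For a polytropic gas with exponent $\gamma>1$, the temperature, sonic speed, entropy, and Bernoulli function are
\[
T=\frac p\rho,\qquad c=\sqrt{\gamma T},\qquad s=\frac{\log(p\rho^{-\gamma})}{\gamma-1},\qquad E=\frac{|u|^2}2+\frac{\gamma T}{\gamma-1}.
\]
The steady full Euler equations in $(\M,G)$ and the slip condition are
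\begin{gather}
\di(\rho u^\sharp\otimes u^\sharp)+\grad p=0,\qquad \di(\rho u^\sharp)=0,\qquad \di(\rho Eu^\sharp)=0,\label{euler}\\
u^\sharp\ \text{is tangent to the wall}.\label{slip}
\end{gather}

The data of the problem are the metric $G$, a supersonic solution $U^-$ of \eqref{euler}--\eqref{slip} in $\M$, and a back pressure $p_e$ on $\Sigma$. For $\psi\in C^1(\Sigma)$ with $r^0<\psi<r^1$, put
\[
S^\psi=\{r=\psi(y)\},\qquad \M_\psi^+=\{\psi(y)\le r\le r^1\},\qquad N=dr-d\psi .
\]
The \emph{edges} of $\M^+_\psi$ are the intersections of the wall with $S^\psi$ and with the exit. We call $(U^-,U^+;S^\psi)$ a \emph{transonic shock solution} if the following hold. The state $U^+$ is continuous and subsonic in $\M^+_\psi$. Off the edges it is $C^1$ and satisfies \eqref{euler}--\eqref{slip}. At the exit, $p^+=p_e$. On $S^\psi$ we have $p^+>p^-$ and the Rankine--Hugoniot conditions
\begin{equation}\label{rh}
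[\rho\ip uN u+pN]=0,\qquad [\rho\ip uN]=0,\qquad [\rho\ip uN E]=0 .
\end{equation}

A \emph{background solution} $U_b=(U_b^-,U_b^+;\{r=r_b\})$ is a transonic shock solution for $G=G_b$ which depends only on $r$ and has $u_b^\pm=q_b^\pm(r)\,dr$ with $q_b^\pm>0$. For given radial supersonic inflow, these solutions exist for an interval of back pressures \cite{CF,Yu}. On each side of the shock, $E$, $s$, and $r^{n-1}\rho q$ are constant, and the Mach number $M=q/c$ satisfies
\begin{equation}\label{mach}
\frac{dM^2}{dr}=\frac{n-1}{r}\,\frac{M^2\big(2+(\gamma-1)M^2\big)}{M^2-1}.
\end{equation}
We continue $U_b^+$ as a subsonic solution slightly to the left of $r_b$.

Fix exponents
\begin{equation}\label{exp}
0<\beta<1,\qquad \frac{1+\beta}2\le\alpha<1 .
\end{equation}
Let $\mathsf d$ be the minimum of $1$ and the distance to the edges. For functions on $\Sigma$, the edge is $\p\Sigma$. We denote by $\W$ the weighted H\"older space with norm
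\[
\norm f_{\W}=\norm f_{C^\alpha}+\sup\mathsf d^{1-\alpha}|Df|
+\sup_{x\ne x'}\min\{\mathsf d(x),\mathsf d(x')\}^{1+\beta-\alpha}\frac{|Df(x)-Df(x')|}{|x-x'|^\beta}.
\]
If $\p\Sigma=\emptyset$, then $\W=C^{1,\beta}$. The distance of a solution from $U_b$ is measured by
\[
\mathcal N(U^+,\psi)=\norm{(\psi-r_b,D\psi)}_{\W(\Sigma)}+\norm{U^+-U_b^+}_{\W(\M_\psi^+)} .
\]

\begin{theorem}[Main Theorem]\label{main}
Let $U_b$ be any background solution. There are positive constants $\eps_0,\delta_0,C_0$, depending only on $n,\gamma,\M,U_b,\alpha,\beta$, with $C_0\eps_0\le\delta_0$, such that the following statements hold whenever
\begin{equation}\label{small}
\norm{(G-G_b,\,U^--U_b^-)}_{C^{1,\beta}(\M)}+\norm{p_e-p_b^+(r^1)}_{C^{1,\beta}(\Sigma)}\le\eps\le\eps_0 .
\end{equation}
\begin{itemize}
\item[(i)] There is a transonic shock solution with $\mathcal N(U^+,\psi)\le C_0\eps$.
\item[(ii)] It is the only transonic shock solution with $\mathcal N(U^+,\psi)\le\delta_0$.
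\item[(iii)] Its shock-front meets the wall orthogonally. Its entropy, Bernoulli function, and vorticity satisfy the unweighted estimate
\[
\norm{(s^+-s_b^+,\,E^+-E_b^+)}_{C^{1,\beta}(\M^+_\psi)}+\norm{du^+}_{C^\beta(\M_\psi^+)}\le C_0\eps .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{second}
The constants can be chosen so that, for any two sets of data satisfying \eqref{small}, the shock-fronts given by Theorem \ref{main} obey
\[
\norm{\psi^{(1)}-\psi^{(2)}}_{C^{1,\beta}(\Sigma)}\le C_0\norm{(G,U^-,p_e)^{(1)}-(G,U^-,p_e)^{(2)}}_{C^\beta}.
\]
If the data differ only in that $p_e^{(1)}=p_e^{(2)}+a$ for a constant $a>0$, then $\psi^{(1)}\le\psi^{(2)}-a/C_0$ everywhere on $\Sigma$.
\end{theorem}

For $\Sigma=\mathbf S^2$ and $G=G_b$, Theorem \ref{main} gives the uniqueness theorem of \cite{ChY} without the S-Condition and in a larger class. Existence in the shell was proved by Liu, Xu, and Yuan \cite{LXY} under the S-Condition. Conditions of this kind were first avoided by Weng and Xin \cite{WX}, for cylindrical shocks between plane walls, and by Weng \cite{We}, for spherical shocks in a hemispherical shell. These two papers are the closest to ours. In both, the walls are flat and unperturbed, and the data are $C^{2,\alpha}$ and satisfy compatibility conditions which allow reflection across the walls. Both leave curved walls open, on the ground that the velocity is then only expected to be H\"older continuous at the edges. As noted in \cite{We}, this excludes even circular cones with half-angle less than $\pi/2$. Theorem \ref{main} settles this problem for all smooth cross-sections.

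Perturbed walls were treated earlier in two dimensions by Li, Xin, and Yin \cite{LXY13}, and for axisymmetric flows by Weng, Xie, and Xin \cite{WXX}. For monotonicity of the shock position in conical nozzles, see \cite{LXY10,LXY11}. S.~Chen \cite{Ch} considered a straight duct of general section, with the front passing through a given point and the back pressure prescribed up to a constant. Bae and Feldman \cite{BF} treated divergent nozzles of arbitrary cross-section for a non-isentropic \emph{potential} flow model. Weighted H\"older spaces, and transport along a velocity field which is not Lipschitz at the edges, already appear in their work.

For the Euler system there is a further difficulty. The entropy behind the front depends on $D\psi$, which is singular at $\p\Sigma$. The gradient of the entropy produces vorticity, and the flow would carry a singularity of the vorticity along the whole wall. We show that no such singularity arises. Derivatives along the edge are better behaved, so only the component of $D\psi$ normal to $\p\Sigma$ is singular. Because the front is orthogonal to the wall, this component enters the entropy only through products of two factors that vanish on $\p\Sigma$. By \eqref{exp}, such products are $C^{1,\beta}$. This is Lemma \ref{key}, the main new step. The rest of the scheme is arranged so that it requires no compatibility condition at the edges. It uses Weber's classical representation of the velocity (see \cite{Se}) and a commutation identity which Constantin \cite{Co} used for the incompressible Weber formula.

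\begin{remark}
As in \cite{BF}, the supersonic flow is part of the data. Its construction from compatible entry data is a separate hyperbolic problem, which we do not study. Here are some cases in which it is immediate.

(a) One may take $G=G_b$, $U^-=U_b^-$, and any $p_e$ close to $p_b^+(r^1)$. The equations \eqref{euler} for $U^-$ are needed only ahead of the front. Hence one may also apply any small deformation to the wall beyond a fixed radius larger than $r_b$.

(b) For $\Sigma=\mathbf S^2$ and $G=G_b$, the energy method for symmetric hyperbolic systems gives the bound on $U^-$ in \eqref{small} for entry data close to $U_b^-(r^0)$ in $H^3(\mathbf S^2)$. This includes the data of \cite{ChY}.

(c) For smoother entry data in (b), the streamlines issuing from any smooth subdomain of the entry sphere form a nozzle, in general without symmetry, to which the theorems apply.
\end{remark}

\begin{remark}
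The solution need not be $C^1$ up to the edges. In case (a), let $p_e=p_b^+(r^1)+\eps h$, where the normal derivative of $h$ does not vanish identically on $\p\Sigma$. On the wall, the momentum equation gives $|\p_\nu p|=\rho\,|\mathrm{II}(u^\sharp,u^\sharp)|\le C\eps^2$, because the second fundamental form $\mathrm{II}$ of a cone annihilates $\p_r$. For small $\eps$, the pressure therefore cannot be $C^1$ at the edge of the exit.
\end{remark}

In \S2 we reduce the free boundary problem to a system on a fixed domain and prove that the two are equivalent. In \S3 we solve this system by iteration and prove both theorems. Appendix A contains four auxiliary lemmas from linear analysis.

\section{Reformulation of the Euler System and the Jump Conditions}

In what follows $C$ depends only on $n,\gamma,\M,U_b,\alpha,\beta$. We assume \eqref{small} and $\eps\le\delta$, where $\delta$ is small in terms of these quantities. We write $\norm\cdot_\beta$ and $\norm\cdot_{1,\beta}$ for the norms of $C^\beta$ and $C^{1,\beta}$. Background quantities without a sign refer to $U_b^+$. We set
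\begin{gather*}
\xi=\psi-r_b,\qquad \iota(y)=(\psi(y),y),\qquad w=u^--u_b^-,\\
\D=(G-G_b,\ w,\ E^--E_b,\ s^--s_b^-),\qquad \Pi=\log\big(p_e/p_b(r^1)\big).
\end{gather*}
Thus $\norm{\D}_{1,\beta}+\norm\Pi_{1,\beta}\le C\eps$. Let $\Omega=[r_b,r^1]\times\Sigma$, with ends $\Omega^0=\{r=r_b\}$ and $\Omega^1=\{r=r^1\}$, and let $i(y)=(r_b,y)$. Functions, forms, and vector fields on $\Sigma$ are also regarded as objects on $\M$ that are independent of $r$.

Let $\ell$ be the distance to $\p\Sigma$ in $\Sigma$, and let $\pi$ be the nearest point projection onto $\p\Sigma$. They are smooth coordinates in a collar $\{\ell\le3\ell_0\}$. Fix a smooth function $\zeta(\ell)$ equal to $1$ for $\ell\le\ell_0$ and to $0$ for $\ell\ge2\ell_0$. Choose finitely many smooth vector fields spanning $T\p\Sigma$, extend them independently of $\ell$, and multiply them by $\zeta$. Call the resulting fields $Z_k$. On $\Sigma$ and on $\Omega$, define the space $\X$ by
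\[
\norm f_\X=\norm f_\W+\sum_k\norm{Z_kf}_\beta .
\]
We have $C^{1,\beta}\subset\X\subset\W\subset C^\beta$. By the product and chain rules, each of these spaces is an algebra and is stable under composition with smooth functions. Restriction to $\Omega^0$ or $\Omega^1$ maps each space on $\Omega$ to the same space on $\Sigma$. If $\p\Sigma=\emptyset$, all terms containing $\zeta$ or $Z_k$ are omitted.

\subsection{The Euler Equations in Terms of Forms}

Put $\varrho=T^{1/(\gamma-1)}$. Then
\begin{equation}\label{thermo}
T=\frac{\gamma-1}{\gamma}\Big(E-\frac{|u|^2}2\Big),\qquad \rho=e^{-s}\varrho,\qquad p=e^{-s}T^{\gamma/(\gamma-1)},
\end{equation}
so $(u,E,s)$ determines the state. We have $\nabla_{u^\sharp}u=u^\sharp\lrcorner\,du+\frac12d|u|^2$ and $dp/\rho=\frac\gamma{\gamma-1}dT-T\,ds$. Hence, for $C^1$ states, \eqref{euler} is equivalent to
\begin{equation}\label{crocco}
u^\sharp E=u^\sharp s=0,\qquad u^\sharp\lrcorner\,du=T\,ds-dE,\qquad \di(\varrho u^\sharp)=0 .
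\end{equation}
As in the substitution principle of Munk and Prim \cite{MP}, the entropy has dropped out of the last equation because it is constant on streamlines.

\subsection{The Jump Conditions}

Let $q^\pm=\ip{u^\pm}N/|N|$ be the normal velocities on $S^\psi$. When the mass flux is not zero, \eqref{rh} says that the tangential velocity is continuous and that $(p,\rho,q)$ obeys the relations for a normal shock. These have only one nontrivial solution \cite{CF}. Thus, for states and fronts near the background, \eqref{rh} is equivalent to
\begin{gather}
\iota^*u^+=\iota^*u^-,\qquad q^+=\mathcal Q(q^-,c^-),\label{rh1}\\
E^+=E^-,\qquad s^+=s^-+\mathcal S(q^-/c^-),\label{rh2}
\end{gather}
where
\begin{gather*}
\mathcal Q(q,c)=\frac{(\gamma-1)q+2c^2/q}{\gamma+1},\\
\mathcal S(M)=\frac1{\gamma-1}\log\bigg(\frac{2\gamma M^2-\gamma+1}{\gamma+1}\Big(\frac{(\gamma-1)M^2+2}{(\gamma+1)M^2}\Big)^\gamma\bigg).
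\end{gather*}
By \eqref{rh1}, $u^+-u^-$ is a nonzero multiple of $N$. The slip condition reads $\ip u{d\ell}=0$. We obtain the familiar orthogonality property:
\begin{equation}\label{orth}
\text{\eqref{rh1} and the slip condition for $u^\pm$ imply }\ip N{d\ell}=0\text{ over }\p\Sigma .
\end{equation}

Three constants occur in the linearization. First, put
\[
j(\xi)=\int_{r_b}^{r_b+\xi}(q_b^--q_b)\,dr,\qquad \mu_0=j'(0)>0 .
\]
Second, \eqref{mach} gives
\[
\mu:=\frac d{dr}\mathcal S\big(M_b^-(r)\big)\Big|_{r_b}
=\frac{n-1}{r_b}\,\frac{2\gamma(M^2-1)}{2\gamma M^2-\gamma+1}\bigg|_{M=M_b^-(r_b)}>0 .
\]
Third, let $Q(r)=\mathcal Q(q_b^-(r),c_b^-(r))$, so that $Q(r_b)=q_b(r_b)$. Regard $\varrho$ as a function of the speed $q$ at $E=E_b$; then $\frac{d}{dq}\log(\varrho q)=(1-M^2)/q$. By conservation of mass, $r^{n-1}\varrho(q_b)q_b$ is constant, while $r^{n-1}\varrho(Q)Q$ is a constant multiple of $\exp\mathcal S(M_b^-(r))$. Logarithmic differentiation yields
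\begin{equation}\label{mu1}
\mu_1:=(Q'-q_b')(r_b)=\frac{\mu\,q_b}{1-M_b^2}\Big|_{r_b}.
\end{equation}

\subsection{The Passage to a Fixed Domain}\label{fixed}

Let $\Psi=J\xi$ be the extension of $\xi$ to $\Omega$ given by Lemma \ref{ext}. For small $\xi$, the map $\Phi(r,y)=(r+\Psi(r,y),y)$ is a diffeomorphism of $\Omega$ onto $\M_\psi^+$. It preserves the wall, is the identity near $\Omega^1$, and satisfies $\Phi\circ i=\iota$. Our unknowns are $\xi$ and the $1$-form $v$ defined by
\[
\hat u:=\Phi^*u^+=\Phi^*u_b+v .
\]
For $\Y=C^\beta$, $\W$, or $\X$, we write
\[
\norm{(v,\xi)}_\Y=\norm v_{\Y(\Omega)}+\norm{(\xi,D\xi)}_{\Y(\Sigma)} .
\]
If $\norm{(v,\xi)}_\W\le\delta$, then $\Phi^{\pm1}$ are $C^{1,\alpha}$ and have derivatives in $\W$. So pull-back by these maps is bounded on functions and forms of class $\W$. Let $\hat G=\Phi^*G$, and let $X$ be the vector field that corresponds to $\hat u$ under $\hat G$. From now on $E,s,T,\varrho$ without a sign denote functions on $\Omega$.

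\begin{definition}
Let $z=(v,\Psi,D\Psi)$ and $e=(\D\circ\Phi,E-E_b)$. A \emph{higher order term} on $\Omega$, $\Omega^0$, or $\Omega^1$ is a function $R(x,z(x),e(x))$, where $R$ is smooth, is determined by the background, and satisfies $R(x,0,0)=0$ and $\p_zR(x,0,0)=0$.
\end{definition}

A dot will denote the difference of two values of a quantity, $\dot f=f^{(1)}-f^{(2)}$. For arguments of size $O(\delta)$ in the relevant norm, Taylor's formula gives
\begin{equation}\label{hot}
\norm R_\X\le C\big(\norm z_\X^2+\norm e_\X\big),\qquad \norm{\dot R}_\beta\le C\big(\delta\norm{\dot z}_\beta+\norm{\dot e}_\beta\big).
\end{equation}

The last equation in \eqref{crocco} says that the Euclidean divergence of $(\det\hat G)^{1/2}\varrho X$ vanishes. We claim that
\begin{equation}\label{flux}
(\det\hat G)^{1/2}\varrho X=\varrho_bq_b\,\p_r+Av+F,\qquad A=\varrho_b\big(I-M_b^2\,\p_r\otimes\p_r\big),
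\end{equation}
where $F$ is a higher order term. Indeed, the flux $(n-1)$-form of $U_b^+$ is a constant multiple of the volume form of $\Sigma$, and so is invariant under $\Phi$. Hence the left side equals $\varrho_bq_b\p_r$ whenever $v=0$ and $e=0$. By \eqref{thermo}, its derivative in $v$ at $z=0$, $e=0$ is $A$. The matrix $A$ is positive definite because $M_b<1$.

Write $v_r=v(\p_r)$. On $\Omega^0$ we have $q^+=\ip{\hat u}{dr}_{\hat G}/|dr|_{\hat G}$. Up to higher order terms,
\[
q^+=q_b(r_b)+q_b'(r_b)\xi+v_r,\qquad \mathcal Q(q^-,c^-)=Q(r_b)+Q'(r_b)\xi .
\]
So the second condition in \eqref{rh1} is
\begin{equation}\label{bc0}
v_r=\mu_1\xi+g_1\quad\text{on }\Omega^0,
\end{equation}
with a higher order term $g_1$. Let $\sigma=s-s_b$. By \eqref{thermo}, on $\Omega^1$ the function $\log(p/p_b)$ equals $-\sigma-q_bv_r/T_b$ plus a higher order term. So $p=p_e$ is equivalent to
\begin{equation}\label{bc1}
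v_r+\frac{\mu T_b}{q_b}\xi=g_2:=-\frac{T_b}{q_b}\big(\sigma-\mu\xi+\Pi\big)+R_2\quad\text{on }\Omega^1,
\end{equation}
with a higher order term $R_2$.

\subsection{The Entropy at the Foot of the Shock-Front}

The fronts that occur in the iteration need not be orthogonal to the wall. We therefore compute the entropy from a corrected normal. With all inner products taken in $G$ at $\iota(y)$, let
\[
m=\frac{\ip N{d\ell}}{|d\ell|^2}\ \text{ in the collar},\qquad \eta=d\xi+\zeta\,(m\circ\pi)\,d\ell,\qquad \tilde N=dr-\eta .
\]
Define
\begin{equation}\label{sigma0}
\sigma_0=s^-\circ\iota+\mathcal S\Big(\frac{\ip{u^-}{\tilde N}}{c^-|\tilde N|}\Big)-s_b .
\end{equation}
If $m=0$ on $\p\Sigma$, then $\tilde N=N$, and $s_b+\sigma_0$ is the entropy required by \eqref{rh2}. In any case, $\sigma_0-\mu\xi$ is a higher order term in the variables $z=(\xi,\eta)$ and $e=\D\circ\iota$.

\begin{lemma}\label{prod}
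If $f,h\in\W(\Sigma)$ vanish on $\p\Sigma$, then $\norm{fh}_{1,\beta}\le C\norm f_\W\norm h_\W$. The same holds on a collar of $\p\Sigma$.
\end{lemma}

\begin{proof}
Let both norms be $1$. By symmetry it suffices to bound $fDh$ in $C^\beta$. Since $|f|\le C\mathsf d^\alpha$, we have $|fDh|\le C\mathsf d^{2\alpha-1}\le C\mathsf d^\beta$ by \eqref{exp}. This bounds the H\"older quotient when $4|y-y'|\ge\max\{\mathsf d(y),\mathsf d(y')\}$. For the other pairs, $\mathsf d(y')$ is comparable with $\mathsf d=\mathsf d(y)$, and the increment of $fDh$ is at most
\[
C|y-y'|^\alpha\mathsf d^{\alpha-1}+C\mathsf d^\alpha\mathsf d^{\alpha-1-\beta}|y-y'|^\beta\le C\mathsf d^{2\alpha-1-\beta}|y-y'|^\beta\le C|y-y'|^\beta .\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
If $\norm{(\xi,D\xi)}_{\X}\le\delta$, then $\norm{\sigma_0-\mu\xi}_{C^{1,\beta}(\Sigma)}\le C(\eps+\delta^2)$.
\end{lemma}

\begin{proof}
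\emph{Step 1.} For a $1$-form $\omega$ on $\Sigma$, put
\[
B(\omega)=\big(\ip{u^-}{dr-\omega}-q_b^-(\psi),\ |dr-\omega|^2-1\big).
\]
The function $\sigma_0-\mu\xi$ depends smoothly on $y$, $\xi$, $B(\eta)$, and $\D\circ\iota$. It is $O(\xi^2)$ when the last two arguments vanish. Since $\norm\xi_{1,\beta}\le C\delta$ and $\norm{\D\circ\iota}_{1,\beta}\le C\eps$, it suffices to prove
\begin{equation}\label{goal}
\norm{B(\eta)}_{1,\beta}\le C(\eps+\delta^2).
\end{equation}
The forms $dr$ and $\omega$ are $G_b$-orthogonal. Hence, on any region where $\norm\omega_{1,\beta}\le C\delta$,
\begin{equation}\label{Bsmooth}
\norm{B(\omega)}_{1,\beta}\le C(\eps+\delta^2).
\end{equation}

\emph{Step 2.} We have $\norm m_\X\le C\delta$ in the collar. So the restrictions of $m$ to the level sets of $\ell$ near $\p\Sigma$ are bounded in $C^{1,\beta}(\p\Sigma)$ by $C\delta$. Letting $\ell\to0$, we get $\norm{m\circ\pi}_{1,\beta}\le C\delta$. On $\{\ell\ge\ell_0/2\}$ it follows that $\norm\eta_{1,\beta}\le C\delta$, and \eqref{Bsmooth} gives \eqref{goal} there.

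\emph{Step 3.} On $\{\ell\le\ell_0\}$, let $d'\xi=d\xi-(\p_\ell\xi)\,d\ell$. This form is a combination of the functions $Z_k\xi$ with smooth coefficients, so $\norm{d'\xi}_{1,\beta}\le C\delta$. The covector $N-m\,d\ell$ is the projection of $N$ onto the orthogonal complement of $d\ell$, and thus does not depend on $\p_\ell\xi$. Explicitly,
\[
N-m\,d\ell=dr-\eta',\qquad \eta'=d'\xi+\frac{\ip{dr-d'\xi}{d\ell}}{|d\ell|^2}\,d\ell,\qquad\norm{\eta'}_{1,\beta}\le C\delta .
\]
With $\tilde m=m-m\circ\pi$, the decomposition $\tilde N=(dr-\eta')+\tilde m\,d\ell$ is orthogonal. Therefore
\[
B(\eta)=B(\eta')+\big(\tilde m\,\ip{u^-}{d\ell},\ \tilde m^2|d\ell|^2\big).
\]
The function $\tilde m$ vanishes on $\p\Sigma$, and $\norm{\tilde m}_\W\le C\delta$. The function $\ip{u^-}{d\ell}$ vanishes on $\p\Sigma$ by \eqref{slip}, and its $C^{1,\beta}$ norm is at most $C\eps$. Now \eqref{goal} follows from \eqref{Bsmooth} and Lemma \ref{prod}.
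\end{proof}

\begin{definition}
A pair $(v,\xi)$ is \emph{$\delta$-admissible} if $\norm{(v,\xi)}_\W+\norm{\sigma_0}_{1,\beta}\le\delta$.
\end{definition}

\subsection{Transported Quantities and Weber's Formula}\label{transported}

Let $\norm{(v,\xi)}_\W\le\delta$. Write $X=X^r(\p_r+V_0)$ with $V_0$ tangent to the spheres. Then $X^r-q_b$ and $V_0$ are $O(\delta)$ in $\W$. Since $X$ need not be tangent to the wall, we set
\[
V=\p_r+V',\qquad V'(r,y)=V_0(r,y)-\zeta\,\big(d\ell(V_0)\big)(r,\pi y)\,\p_\ell .
\]
The field $V$ is always tangent to the wall, and $X=X^rV$ if $X$ is. Lemma \ref{trans} applies to $V$. It gives a flow map $\Theta:\Omega\to\Omega$ with
\begin{equation}\label{Theta}
\Theta_*\p_r=V,\qquad \Theta=\mathrm{id}\ \text{ on }\Omega^0,\qquad\norm{\Theta^{\pm1}-\mathrm{id}}_{1,\beta}\le C\delta .
\end{equation}

Now let $(v,\xi)$ be $\delta$-admissible. Regarding $\iota$ and $\sigma_0$ as functions on $\Omega$, we define
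\begin{equation}\label{PEs}
P=\iota\circ\Theta^{-1},\qquad E=E^-\circ P,\qquad \sigma=\sigma_0\circ\Theta^{-1}.
\end{equation}
These are annihilated by $V$. The point $P(x)\in\mathbb R^n$ is where the trajectory through $x$ leaves the front. We define $T$ from $\hat u$, $\hat G$, and $E$ by \eqref{thermo}, and then $\tau$ and $\theta$ by
\[
V\tau=1/X^r,\qquad V\theta=T/X^r,\qquad \tau=\theta=0\ \text{ on }\Omega^0 .
\]
Let $\theta_b=\int_{r_b}^rT_b/q_b\,dr$. By Lemma \ref{trans},
\begin{equation}\label{bounds}
\begin{gathered}
\norm{(P,\tau)}_{1,\beta}\le C,\qquad \norm{(E-E_b,\,w\circ P)}_{1,\beta}\le C\eps,\\
\norm{(\sigma,\,\theta-\theta_b)}_{1,\beta}\le C\delta .
\end{gathered}
\end{equation}

\begin{lemma}\label{weber}
Let $(v,\xi)$ be $\delta$-admissible, and let $X$ be tangent to the wall. Then the two conditions
\begin{equation}\label{mom}
X\lrcorner\,d\hat u=T\,d\sigma-dE,\qquad i^*\hat u=\iota^*u^-
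\end{equation}
hold if and only if there is $\varphi_0\in C^1(\Omega)$ such that
\begin{equation}\label{web}
v=d\varphi_0+P^*w-\tau\,dE+\theta\,d\sigma,\qquad i^*\varphi_0=j(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=v-P^*w+\tau\,dE-\theta\,d\sigma$, and write $w=\sum w_l\,dx^l$. Since $\Phi^*u_b$ is exact,
\begin{equation}\label{domega}
d\omega=d\hat u-\sum_ld(w_l\circ P)\wedge dP^l+d\tau\wedge dE-d\theta\wedge d\sigma
\end{equation}
in the sense of distributions. The right side is continuous off the edges. We have $XP=0$, $XE=X\sigma=0$, $X\tau=1$, and $X\theta=T$. Also $\iota^*u_b^--\iota^*u_b=d(j(\xi))$. Hence \eqref{mom} is equivalent to
\begin{equation}\label{omega}
V\lrcorner\,d\omega=0,\qquad i^*\omega=d(j(\xi)).
\end{equation}
Clearly \eqref{web} implies \eqref{omega}.

Conversely, assume \eqref{omega}. Write $\Theta^*\omega=h\,dr+\omega'$ with $\omega'(\p_r)=0$. Pull-back by a $C^1$ diffeomorphism commutes with $d$ on continuous forms whose exterior derivative is continuous, as one sees by mollification. So \eqref{omega} says that $\p_r\omega'=d_yh$ as distributions and that $\omega'=d(j(\xi))$ at $r=r_b$. It follows that
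\[
\Theta^*\omega=d\Big(j(\xi)+\int_{r_b}^rh\,dr\Big).
\]
The function in parentheses has a continuous differential, so it is $C^1$. Its composition with $\Theta^{-1}$ is the required $\varphi_0$.
\end{proof}

The non-exact terms in \eqref{web} are only $C^\beta$. We recover the missing derivative by changing the potential. Let $(a_k,b_k)$ run through the $2n+2$ pairs
\begin{equation}\label{pairs}
(w_l\circ P,\,P^l),\qquad(-w_l\circ\Phi,\,\Phi^l),\qquad(-\tau,\,E-E_b),\qquad(\theta-\theta_b,\,\sigma).
\end{equation}
Then
\[
P^*w-\tau\,dE+\theta\,d\sigma=\Phi^*w+\sum_ka_k\,db_k+d(\theta_b\sigma)-\frac{T_b}{q_b}\sigma\,dr,
\]
and $i^*\sum a_k\,db_k=0$. By Lemma \ref{bil}, $\sum a_k\,db_k=\sum K(a_k,b_k)+d\varphi_1$, where $K(a_k,b_k)\in C^{1,\beta}$ and $i^*\varphi_1=0$. With $\varphi=\varphi_0+\varphi_1+\theta_b\sigma$, condition \eqref{web} becomes
\begin{equation}\label{web2}
v=d\varphi-\frac{\mu T_b}{q_b}\xi\,dr+f,\qquad i^*\varphi=\mu_0\xi+g_0,
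\end{equation}
where
\begin{equation}\label{f}
f=\Phi^*w+\sum_kK(a_k,b_k)-\frac{T_b}{q_b}(\sigma-\mu\xi)\,dr,\qquad g_0=j(\xi)-\mu_0\xi .
\end{equation}
Note that $\Phi^*w$, $g_0$, and $Dg_0$ are higher order terms.

\subsection{The Reduced Problem}

For a $\delta$-admissible pair, let
\[
\ff(v,\xi)=(f,F,g_0,g_1,g_2)
\]
be given by \eqref{flux}--\eqref{bc1} and \eqref{f}, with $E$ and $\sigma$ as in \eqref{PEs}. From here on, $\di$, $\nabla$, and the unit normal $\nu$ are Euclidean. Consider the system
\begin{equation}\label{red}
\left\{\begin{aligned}
&v=d\varphi-\frac{\mu T_b}{q_b}\xi\,dr+f,\qquad \di(Av+F)=0&&\text{in }\Omega,\\
&(Av+F)\cdot\nu=0&&\text{on the wall},\\
&\varphi=\mu_0\xi+g_0,\qquad v_r=\mu_1\xi+g_1&&\text{on }\Omega^0,\\
&v_r+\frac{\mu T_b}{q_b}\xi=g_2&&\text{on }\Omega^1.
\end{aligned}\right.
\end{equation}
We say that $(v,\xi)$ solves the \emph{reduced problem} if \eqref{red} holds with the data $\ff(v,\xi)$ and some $\varphi\in C^1(\Omega)$.

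\begin{proposition}\label{equiv}
{\rm(a)} If a $\delta$-admissible pair solves the reduced problem, then the image of $(\hat u,E,s_b+\sigma)$ under $\Phi$ is a transonic shock solution with $\mathcal N\le C\delta$.

{\rm(b)} Every transonic shock solution with $\mathcal N\le\delta$ arises in this way from a $C\delta$-admissible solution of the reduced problem.
\end{proposition}

\begin{proof}
(a) By \eqref{flux}, the last equation in \eqref{crocco} holds and $X$ is tangent to the wall. So $X=X^rV$, and $XE=X\sigma=0$. Since \eqref{web2} is equivalent to \eqref{web}, Lemma \ref{weber} gives the remaining equation in \eqref{crocco} and the first condition in \eqref{rh1}. The second condition in \eqref{rh1} is \eqref{bc0}, and the exit condition is \eqref{bc1}.

Now \eqref{orth} shows that $m=0$ on $\p\Sigma$. Hence $\tilde N=N$, and \eqref{sigma0} and \eqref{PEs} give \eqref{rh2}. The bound for $\mathcal N$ follows from \eqref{thermo} and \eqref{bounds}. Subsonicity and $p^+>p^-$ hold because $\delta$ is small.

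(b) The pair $(v,\xi)$ defined in \S\ref{fixed} satisfies $\norm{(v,\xi)}_\W\le C\delta$, and $X=X^rV$. By \eqref{orth}, $\tilde N=N$. The functions $E^+\circ\Phi$ and $s^+\circ\Phi-s_b$ are continuous on $\Omega$ and constant on the trajectories of $V$. By \eqref{rh2}, they are the functions $E$ and $\sigma$ of \eqref{PEs}. In particular
\[
\sigma_0(y)=(s^+\circ\Phi-s_b)\big(\Theta(r_*,y)\big),\qquad r_*=\tfrac12(r_b+r^1).
\]
The section $\{r=r_*\}$ stays away from the edges, so $\norm{\sigma_0}_{1,\beta}\le C\delta$ by \eqref{Theta}. Thus the pair is $C\delta$-admissible. It satisfies \eqref{red} by \eqref{flux}--\eqref{bc1} and Lemma \ref{weber}.
\end{proof}

\section{The Iteration Mapping and Proofs of the Theorems}

We solve the reduced problem by an iteration which is bounded in $\X$ and contracts in $C^\beta$.

\subsection{The Iteration Set}

Let
\[
\mathcal K_\delta=\{(v,\xi):\ \norm{(v,\xi)}_\X\le\delta\}.
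\]
By the Arzel\`a--Ascoli theorem, $\mathcal K_\delta$ is complete for the distance $\norm{(\dot v,\dot\xi)}_{C^\beta}$. By Lemma \ref{key}, its elements are $C\delta$-admissible. For $\ff=(f,F,g_0,g_1,g_2)$ put
\[
\norm\ff_\Y=\norm{(f,F)}_{\Y(\Omega)}+\norm{(g_0,Dg_0,g_1,g_2)}_{\Y(\Sigma)} .
\]

\subsection{A Nonlocal Conormal Problem for the Potential}

We now regard \eqref{red} as a linear problem with given $\ff$. If $H=Av+F$ is merely continuous, the equation $\di H=0$ and the wall condition mean that
\begin{equation}\label{weak}
\int_\Omega H\cdot\nabla\chi=\int_{\Omega^1}H^r\chi-\int_{\Omega^0}H^r\chi\qquad\text{for all }\chi\in C^1(\Omega).
\end{equation}
For $H\in\W$ this agrees with the classical meaning off the edges, since $DH$ is integrable.

\begin{proposition}\label{linear}
Let $\Y=C^\beta$ or $\Y=\X$. If $\norm\ff_\Y<\infty$, then \eqref{red} has exactly one solution with $\norm{(v,\xi)}_\Y<\infty$, and $\norm{(v,\xi)}_\Y\le C\norm\ff_\Y$.
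\end{proposition}

\begin{proof}
\emph{Step 1.} Let
\[
\mathfrak m=r^{n-1}\varrho_bq_b,\qquad k(r)=\frac{1-M_b^2}{\gamma M_b^2},\qquad A^{rr}=\varrho_b(1-M_b^2).
\]
Then $\mathfrak m$ is a positive constant, $k>0$, and $k'>0$ by \eqref{mach}. Moreover $r^{n-1}A^{rr}T_b/q_b=\mathfrak mk$, and $r^{n-1}A^{rr}\mu_1=\mathfrak m\mu$ at $r_b$ by \eqref{mu1}.

Eliminate $v$ by the first equation in \eqref{red}, and put $\xi=(i^*\varphi-g_0)/\mu_0$. Insert the two conditions on $v_r$ into \eqref{weak}, and integrate the term containing $k\xi\,\p_r\chi$ by parts in $r$. The result is
\begin{multline}\label{var}
\int_\Omega A\nabla\varphi\cdot\nabla\chi+\mathfrak m\mu\int_\Sigma\xi\Big((1+k(r_b))\chi(r_b,y)+\int_{r_b}^{r^1}k'\chi\,dr\Big)dy\\
=-\int_\Omega(Af+F)\cdot\nabla\chi+\int_{\Omega^1}(A^{rr}g_2+F^r)\chi-\int_{\Omega^0}(A^{rr}g_1+F^r)\chi .
\end{multline}
Conversely, a $C^1$ solution of \eqref{var} gives a solution of \eqref{red}. The conditions on $v_r$ are recovered from test functions concentrating at the two ends.

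\emph{Step 2.} Let $\varphi\in C^{1,\beta}$ solve \eqref{var} with $\ff=0$. Let $Y$ be a Neumann eigenfunction on $\Sigma$ with eigenvalue $\Lambda\ge0$, and put $h(r)=\int_\Sigma\varphi Y\,dy$ and $\kappa=\mu/\mu_0>0$. Testing with $\chi(r)Y(y)$ gives
\begin{gather*}
\Big(\frac{1-M_b^2}{q_b}h'\Big)'=\frac{\Lambda}{r^2q_b}h+\kappa k'h(r_b),\\
\Big(\frac{1-M_b^2}{q_b}h'\Big)(r_b)=\kappa\big(1+k(r_b)\big)h(r_b),\qquad h'(r^1)=0 .
\end{gather*}
Suppose $h(r_b)>0$. Then $(1-M_b^2)h'/q_b$ is positive at $r_b$ and increases as long as $h>0$. So $h$ and $h'$ stay positive, which contradicts $h'(r^1)=0$. The case $h(r_b)<0$ is symmetric. Hence $h(r_b)=h'(r_b)=0$, and $h\equiv0$. The eigenfunctions are complete, so $\varphi=0$.

\emph{Step 3.} Let $\lambda\in\{\alpha,\beta\}$. The form $\int A\nabla\varphi\cdot\nabla\chi+\int\varphi\int\chi$ is coercive on $H^1(\Omega)$. By the Lax--Milgram theorem and Lemma \ref{con}(a), the corresponding solution operator maps right sides of the form \eqref{conormal} with $C^\lambda$ data boundedly into $C^{1,\lambda}(\Omega)$. Problem \eqref{var} differs from this one by terms whose data are controlled by $\norm\varphi_{C^\lambda}$ and $\norm{g_0}_{C^\lambda}$. So it has the form ``identity plus compact'' in $C^{1,\lambda}(\Omega)$. By Step 2 and the Fredholm alternative, it is uniquely solvable, and $\norm\varphi_{C^{1,\lambda}}\le C\norm\ff_{C^\lambda}$. For $\lambda=\beta$ this proves the case $\Y=C^\beta$.

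If $\ff\in\X$, take $\lambda=\alpha$. Then $\xi\in C^{1,\alpha}(\Sigma)$, so $\xi$ is bounded by $C\norm\ff_\X$ both in $\X(\Sigma)$ and in $\X(\Omega)$. Move the terms containing $\xi$ to the right side of \eqref{var}. Lemma \ref{con}(b) gives $\norm{\nabla\varphi}_\X\le C\norm\ff_\X$, and the bounds for $v$ and $D\xi$ follow.
\end{proof}

\begin{remark}
Step 2 takes the place of the S-Condition. That a nonlocal problem for a velocity potential has favorable signs was observed in \cite{WX,We}, where the potential comes from a deformation--curl system.
\end{remark}

For $(v,\xi)\in\mathcal K_\delta$, we define $\mathcal T(v,\xi)$ to be the solution of the linear problem \eqref{red} with data $\ff(v,\xi)$.

\subsection{Invariance of the Iteration Set}

\begin{lemma}\label{inv}
If $(v,\xi)\in\mathcal K_\delta$, then $\norm{\ff(v,\xi)}_\X\le C(\eps+\delta^{1+\alpha-\beta})$.
\end{lemma}

\begin{proof}
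By Lemma \ref{ext} and \eqref{bounds}, $\norm z_\X\le C\delta$ and $\norm e_{1,\beta}\le C\eps$. So \eqref{hot} bounds $F$, $\Phi^*w$, $g_0$, $Dg_0$, $g_1$, and $R_2$ in $\X$ by $C(\eps+\delta^2)$. For each pair in \eqref{pairs}, Lemma \ref{bil} and \eqref{bounds} give
\[
\norm{K(a_k,b_k)}_{1,\beta}\le C\norm{a_k}_{1,\beta}\norm{b_k}_{1,\beta}\le C(\eps+\delta^2).
\]
It remains to estimate
\[
\sigma-\mu\xi=(\sigma_0-\mu\xi)\circ\Theta^{-1}+\mu\,(\xi\circ\Theta^{-1}-\xi)
\]
in $C^{1,\beta}(\Omega)$. The first term is $O(\eps+\delta^2)$ by Lemma \ref{key}. For the second, the supremum is $O(\delta^2)$, and
\[
D(\xi\circ\Theta^{-1}-\xi)=(D\xi\circ\Theta^{-1}-D\xi)\,D\Theta^{-1}+D\xi\,(D\Theta^{-1}-I).
\]
The last product is $O(\delta^2)$ in $C^\beta$ by \eqref{Theta}. The function $D\xi\circ\Theta^{-1}-D\xi$ is $O(\delta^{1+\alpha})$ in $C^0$ and $O(\delta)$ in $C^\alpha$. By interpolation it is $O(\delta^{1+\alpha-\beta})$ in $C^\beta$.
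\end{proof}

By Proposition \ref{linear}, $\norm{\mathcal T(v,\xi)}_\X\le C_1(\eps+\delta^{1+\alpha-\beta})$ for some $C_1\ge1$. Since $\alpha>\beta$, the mapping $\mathcal T$ sends $\mathcal K_{2C_1\eps}$ into itself when $\eps_0$ is small.

\subsection{The Contraction Estimate}

We state the estimate for all admissible pairs and for two sets of data, so that it also yields uniqueness and stability.

\begin{lemma}\label{diff}
Take two sets of data satisfying \eqref{small}, and a $\delta$-admissible pair for each. Put $\Delta=\norm{(\dot v,\dot\xi)}_{C^\beta}$ and $\Delta_0=\norm{\dot\D}_{C^\beta(\M)}$. Then
\[
\norm{\dot\ff-\ff_*}_{C^\beta}\le C(\delta\Delta+\Delta_0),\qquad\text{where}\quad\ff_*=\Big(0,0,0,0,-\frac{T_b}{q_b}(r^1)\,\dot\Pi\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For maps $P^{(1)},P^{(2)}$ into $\M$ with bounded Lipschitz constants,
\begin{equation}\label{comp}
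\norm{h^{(1)}\circ P^{(1)}-h^{(2)}\circ P^{(2)}}_\beta\le C\big(\norm{\dot h}_\beta+\norm{h^{(2)}}_{1,\beta}\norm{\dot P}_\beta\big).
\end{equation}
To see this, extend $h^{(2)}$ to $\mathbb R^n$ and integrate its gradient along the segment from $P^{(2)}$ to $P^{(1)}$. Lemma \ref{ext} gives $\norm{\dot\Phi}_{1,\beta}\le C\Delta$. So the difference of $\D\circ\Phi$ is $O(\eps\Delta+\Delta_0)$ in $C^\beta$. Apart from composition with $\pi$, the quantities $V'$, $X^r$, and $\eta$ are smooth functions of $(x,z,\D\circ\Phi)$. Together with \eqref{hot}, this gives
\[
\norm{(\dot V,\dot X^r,\dot\eta)}_\beta\le C(\Delta+\Delta_0),\qquad \norm{\dot\sigma_0-\mu\dot\xi}_\beta\le C(\delta\Delta+\Delta_0).
\]

\emph{Step 2.} If $Va=h$ for both pairs, then $V^{(1)}\dot a=\dot h-\dot Va^{(2)}$. By Lemma \ref{trans},
\[
\norm{\dot a}_\beta\le C\big(\norm{i^*\dot a}_\beta+\norm{\dot h}_\beta+(\Delta+\Delta_0)\norm{a^{(2)}}_{1,\beta}\big).
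\]
Apply this first to $P$, and use \eqref{comp} for $E-E_b$ and $w\circ P$. Then apply it to $\tau$ and $\theta$. We find
\[
\norm{(\dot P,\dot\tau,\dot\theta)}_\beta\le C(\Delta+\Delta_0),
\]
while the differences of $E$ and $w\circ P$ are $O(\eps\Delta+\Delta_0)$ in $C^\beta$. Finally, $V(\sigma-\mu\xi)=-\mu V'\xi$. Here $\norm{V'}_\beta$, $\norm\xi_{1,\beta}$, and $\norm\sigma_{1,\beta}$ are $O(\delta)$. Therefore
\[
\norm{\dot\sigma-\mu\dot\xi}_\beta\le C(\delta\Delta+\Delta_0),\qquad\norm{\dot\sigma}_\beta\le C(\Delta+\Delta_0).
\]

\emph{Step 3.} The difference of $K(a_k,b_k)$ is $K(\dot a_k,b_k^{(1)})+K(a_k^{(2)},\dot b_k)$. By Lemma \ref{bil}, its $C^\beta$ norm is at most
\[
C\big(\norm{\dot a_k}_\beta\norm{b_k^{(1)}}_{1,\beta}+\norm{a_k^{(2)}}_{1,\beta}\norm{\dot b_k}_\beta\big).
\]
By Steps 1--2 and \eqref{bounds}, this is $O(\delta\Delta+\Delta_0)$ for each of the four types of pairs in \eqref{pairs}. The differences of the higher order terms obey the same bound by \eqref{hot}. The only other terms in $\ff$ are the multiples of $\sigma-\mu\xi$, treated in Step 2, and the term containing $\Pi$, which gives $\ff_*$.
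\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{diff} and Proposition \ref{linear}, $\mathcal T$ has Lipschitz constant $C\eps$ on $\mathcal K_{2C_1\eps}$ for the $C^\beta$ distance. For small $\eps_0$ it has a fixed point, and Proposition \ref{equiv}(a) gives (i).

The orthogonality in (iii) is \eqref{orth}. The bounds for $s^+$ and $E^+$ follow from \eqref{bounds}. By \eqref{web}, the left side of \eqref{domega} vanishes, so \eqref{bounds} gives $\norm{d\hat u}_\beta\le C\eps$. This proves (iii).

Consider two solutions with the same data and with $\mathcal N\le\delta_0$, where $\eps_0\le\delta_0$. By Proposition \ref{equiv}(b), they come from $C\delta_0$-admissible solutions of the reduced problem. Their difference solves the linear problem \eqref{red} with data $\dot\ff$. Proposition \ref{linear} and Lemma \ref{diff} give $\Delta\le C\delta_0\Delta$. We fix $\delta_0$ so small that this forces $\Delta=0$, and then decrease $\eps_0$ so that $C_0\eps_0\le\delta_0$. This proves (ii).
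\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
In the same way, $\Delta\le C(\eps\Delta+\Delta_0+\norm{\dot\Pi}_\beta)$. This gives the first assertion.

For the second, we have $\Delta_0=0$ and $\Delta\le Ca$. With $t=a/p_b(r^1)$, we also have $\norm{\dot\Pi-t}_\beta\le C\eps a$. The linear problem with data $(0,0,0,0,-tT_b(r^1)/q_b(r^1))$ has a radial solution with constant $\xi=\xi_*$. Indeed, the flux $r^{n-1}A^{rr}v_r$ must then be constant. It equals $\mathfrak m\mu\xi_*$ at $r_b$ and $-\mathfrak mk(r^1)(\mu\xi_*+t)$ at $r^1$, so
\[
\xi_*=-\frac{k(r^1)}{\mu\,(1+k(r^1))}\,\frac a{p_b(r^1)} .
\]
By Lemma \ref{diff} and Proposition \ref{linear}, $\norm{\dot\xi-\xi_*}_{1,\beta}\le C\eps a$. Hence $\dot\xi\le\xi_*/2$ when $\eps_0$ is small.
\end{proof}

\appendix
\section{Some Facts from Linear Analysis}

\subsection{The Extension of the Shock-Front}

Fix a smooth function $\varkappa$ with integral $1$, supported in the unit ball of $\mathbb R^n$. Fix also a smooth function $\zeta_0(r)$ equal to $1$ near $r_b$ and to $0$ near $r^1$.

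\begin{lemma}\label{ext}
There is a linear operator $J$ such that $J\xi=\xi$ on $\Omega^0$, $J\xi=0$ near $\Omega^1$, and
\[
\norm{(J\xi,DJ\xi)}_{\Y(\Omega)}\le C\norm{(\xi,D\xi)}_{\Y(\Sigma)}\qquad\text{for }\Y=C^\beta,\ \W,\ \X .
\]
\end{lemma}

\begin{proof}
In the collar coordinates $(y',\ell)$, extend $\xi$ across $\p\Sigma$ by
\begin{equation}\label{refl}
\xi(y',-\ell)=3\xi(y',\ell)-2\xi(y',2\ell),\qquad 0\le\ell\le\ell_1,
\end{equation}
with $\ell_1\le\ell_0/2$ small. Extend the result homogeneously of degree zero, and cut it off outside a neighborhood of $\Sigma$ in $\mathbb R^n$. This preserves the $C^{1,\beta}$ and $C^{1,\alpha}$ bounds. It also preserves the weighted bounds, the weight now being the distance to the cone over $\p\Sigma$. The fields $Z_k$ extend smoothly and commute with \eqref{refl}, so the bound for $Z_kD\xi$ in $C^\beta$ is preserved as well. With $t=r-r_b$, set
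\[
J\xi=\zeta_0(r)\int\xi(y+tz)\varkappa(z)\,dz .
\]
Then $J\xi$ and $DJ\xi$ are combinations, with smooth coefficients, of functions
\[
I(t,y)=\int h(y+tz)\varkappa_1(z)\,dz,
\]
where $h$ is $\xi$ or one of its first derivatives and $\varkappa_1$ is smooth with support in the unit ball. The unweighted H\"older bounds for $I$ are clear.

Fix a small $c_0>0$. Where $t\ge c_0\ell(y)$, differentiating the kernel gives $|D^jI|\le Ct^{\alpha-j}\norm h_{C^\alpha}$ for $j=1,2$. Where $t\le2c_0\ell(y)$, the distance from $y+tz$ to the cone is comparable with $\ell(y)$, and we differentiate $h$ instead. (If $\p\Sigma=\emptyset$, we always differentiate $h$.) Since $\mathsf d$ is comparable with $t+\ell$ on the support of $\zeta_0$, this gives the bound in $\W$.

Finally, for $Z=Z_k$, an integration by parts in $z$ gives
\[
ZI=\int(Zh)(y+tz)\varkappa_1\,dz+\int h(y+tz)\di_z\Big(\frac{Z(y+tz)-Z(y)}t\,\varkappa_1\Big)dz .
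\]
The last kernel is smooth up to $t=0$. So $\norm{ZI}_\beta\le C(\norm{Zh}_\beta+\norm h_\beta)$.
\end{proof}

\subsection{The Conormal Problem in a Domain with Edges}

We use two standard results on $H^1$ solutions of the uniformly elliptic conormal problem $\di(a\nabla\varphi-F)=-h$, $(a\nabla\varphi-F)\cdot\nu=g$. They hold in the interior and near a smooth portion of the boundary, with the corresponding local estimates; see \cite[Chapters 4--5]{Li} and \cite[Chapters 6 and 8]{GT}.
\begin{itemize}
\item[(S1)] If $a,F,g\in C^\lambda$ with $0<\lambda<1$, and $h\in L^\infty$, then $\varphi\in C^{1,\lambda}$.
\item[(S2)] If $a,F,g\in C^{1,\beta}$ and $h\in C^\beta$, then $\varphi\in C^{2,\beta}$.
\end{itemize}

\begin{lemma}\label{con}
Let $A$ be as in \eqref{flux}. Suppose $\varphi\in H^1(\Omega)$ satisfies, for all $\chi\in C^1(\Omega)$,
\begin{equation}\label{conormal}
\int_\Omega A\nabla\varphi\cdot\nabla\chi=\int_\Omega(F\cdot\nabla\chi+h\chi)+\int_{\Omega^0}h_0\chi+\int_{\Omega^1}h_1\chi .
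\end{equation}
Then the following estimates hold whenever their right sides are finite:
\begin{itemize}
\item[(a)] $\norm\varphi_{C^{1,\lambda}}\le C_\lambda\big(\norm\varphi_{L^2}+\norm{(F,h_0,h_1)}_{C^\lambda}+\norm h_{L^\infty}\big)$ for $0<\lambda<1$;
\item[(b)] $\norm{\nabla\varphi}_\X\le C\big(\norm\varphi_{L^2}+\norm{(F,h,h_0,h_1)}_\X\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} We prove (a). The identity
\begin{equation}\label{absorb}
\int_{\Omega^0}h_0\chi=-\int_\Omega(r_b/r)^{n-1}h_0(y)\,\p_r(\zeta_0\chi)\,dx,
\end{equation}
and its analogue at $\Omega^1$, absorb $h_0$ and $h_1$ into $F$ and $h$.

Next, let $g\in C^\lambda(\Sigma)$, and extend it to $\mathbb R^n$. The function $t\int g(y+tz)\varkappa(z)\,dz$ is of class $C^{1,\lambda}$, because its first derivatives are again averages of $g(y+tz)$ against smooth kernels. Its $t$-derivative at $t=0$ is $g$. With two such functions we construct $\tilde\varphi\in C^{1,\lambda}(\Omega)$ such that $A^{rr}\p_r\tilde\varphi=F^r$ on $\Omega^0\cup\Omega^1$. Replacing $(\varphi,F)$ by $(\varphi-\tilde\varphi,F-A\nabla\tilde\varphi)$, we may assume that $F^r=0$ on both ends.

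Write \eqref{conormal} in the coordinates $(r,y)$. Its left side has no terms mixing $\p_r$ and $\p_y$. Reflect $F^r$ oddly across both ends, and reflect $\varphi$, $h$, the coefficients, and the angular part of $F$ evenly. We obtain a conormal problem on the product of a circle and $\Sigma$, which is a compact manifold with smooth boundary. Its coefficients are Lipschitz, and the reflected field is $C^\lambda$. So (S1) gives (a).

\emph{Step 2.} For (b), let the sum of the norms on the right be $1$. By (a), $\norm\varphi_{C^{1,\alpha}}\le C$. Fix $x$ off the edges, and write $\mathsf d=\mathsf d(x)$. For a small fixed $c_0$, the ball $B(x,c_0\mathsf d)$ meets at most one face of $\Omega$. Let $\tilde\varphi$ be $\varphi$ minus its first order Taylor polynomial at $x$. In this ball,
\[
|\tilde\varphi|\le C\mathsf d^{1+\alpha},\qquad|\nabla\tilde\varphi|\le C\mathsf d^\alpha .
\]
In particular the conormal datum $A\nabla\tilde\varphi\cdot\nu$ is $O(\mathsf d^\alpha)$. By the equation and the boundary condition, $\di(A\nabla\tilde\varphi)$ and the tangential gradient of this datum are $O(\mathsf d^{\alpha-1})$, with $C^\beta$ seminorms $O(\mathsf d^{\alpha-1-\beta})$. The rescaled estimate (S2) gives the same two bounds for $D^2\varphi$ on the ball of half the radius. Hence $\norm{\nabla\varphi}_\W\le C$.

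\emph{Step 3.} Let $Z=Z_k$. Absorb $h_0$ and $h_1$ by \eqref{absorb}. The new $F$, $h$, $ZF$, and $Zh$ are bounded in $C^\beta$. The flow $e^{tZ}$ consists of diffeomorphisms of $\Omega$. By a change of variables, $\varphi_t=\varphi\circ e^{tZ}$ satisfies \eqref{conormal} without boundary terms and with coefficients $A_t,F_t,h_t$ such that
\[
\norm{A_t-A}_\beta+\norm{F_t-F}_\beta+\norm{h_t-h}_{L^\infty}\le C|t| .
\]
Here we used $F\circ e^{tZ}-F=\int_0^t(ZF)\circ e^{t'Z}\,dt'$, and the same for $h$. Therefore $(\varphi_t-\varphi)/t$ satisfies \eqref{conormal} with the matrix $A$ and the data
\[
t^{-1}\big(F_t-F-(A_t-A)\nabla\varphi_t\big),\qquad t^{-1}(h_t-h).
\]
By (a) with $\lambda=\beta$, these difference quotients are bounded in $C^{1,\beta}$. So $\norm{Z\varphi}_{1,\beta}\le C$, and thus $\norm{Z\nabla\varphi}_\beta\le C$.
\end{proof}

\subsection{A Bilinear Operator}

The idea of the next proof is taken from \cite{Co}.

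\begin{lemma}\label{bil}
There is a bilinear map $K$ from pairs of functions in $C^{1,\beta}(\Omega)$ to $1$-forms on $\Omega$ such that
\begin{gather*}
\norm{K(a,b)}_{1,\beta}\le C\norm a_{1,\beta}\norm b_{1,\beta},\\
\norm{K(a,b)}_\beta\le C\min\big\{\norm a_\beta\norm b_{1,\beta},\ \norm a_{1,\beta}\norm b_\beta\big\}.
\end{gather*}
If $i^*\sum a_k\,db_k=0$, then $\sum\big(a_k\,db_k-K(a_k,b_k)\big)=d\varphi_1$ for some $\varphi_1\in C^{1,\beta}(\Omega)$ with $i^*\varphi_1=0$.
\end{lemma}

\begin{proof}
Extend $a$ and $b$ to $\mathbb R^n$ by reflections of the type \eqref{refl} across the wall and the two ends, followed by a fixed cutoff. This extension is linear and is bounded in both $C^\beta$ and $C^{1,\beta}$.

Let $\mathbb P$ be the Leray projection in $\mathbb R^n$. By the Schauder estimate for the Newtonian potential, it maps $C^\beta$ forms supported in a fixed ball boundedly into $C^\beta(\Omega)$. It commutes with derivatives and annihilates differentials of compactly supported functions. Put $K_0(a,b)=\mathbb P(a\,db)$. As distributions,
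\[
a\,db=-b\,da+d(ab),\qquad \p_l(a\,db)=\p_la\,db-\p_lb\,da+d(a\,\p_lb).
\]
Hence $K_0(a,b)=-\mathbb P(b\,da)$ and $\p_lK_0(a,b)=\mathbb P(\p_la\,db-\p_lb\,da)$. So $K_0$ satisfies the stated estimates. The same is true of $K=K_0-i^*K_0$, where $i^*K_0$ is regarded as a form on $\Omega$ independent of $r$.

By the definition of $\mathbb P$, $\sum(a_k\,db_k-K_0(a_k,b_k))=d\tilde\varphi$ for some $\tilde\varphi\in C^{1,\beta}(\Omega)$. If $i^*\sum a_k\,db_k=0$, then $i^*\sum K_0(a_k,b_k)=-d(i^*\tilde\varphi)$. We take $\varphi_1=\tilde\varphi-i^*\tilde\varphi$.
\end{proof}

\subsection{Transport Equations with Coefficients Singular at the Ends}

Let $\vartheta(r)=\min\{r-r_b,r^1-r\}$. For $h$ with $D_yh$ continuous in $\{r_b<r<r^1\}$, put
\[
\tn h=\norm h_{C^\alpha(\Omega)}+\sup_r\Big(\vartheta^{1-\alpha}\norm{D_yh(r,\cdot)}_{C^0(\Sigma)}+\vartheta^{1+\beta-\alpha}\norm{D_yh(r,\cdot)}_{C^\beta(\Sigma)}\Big).
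\]
Since $\vartheta\le C\mathsf d$, we have $\tn h+\tn{\zeta\,h(r,\pi y)}\le C\norm h_\W$. In particular, the field in \S\ref{transported} satisfies $\tn{V'}\le C\delta$.

\begin{lemma}\label{trans}
Let $V=\p_r+V'$, where $V'$ is tangent to the spheres and to the wall, and $\tn{V'}$ is small. Then a unique trajectory $r\mapsto\Theta(r,y)$ of $V$ starts from each point $(r_b,y)$. The map $\Theta$ is a diffeomorphism of $\Omega$, and $\norm{\Theta^{\pm1}-\mathrm{id}}_{1,\beta}\le C\tn{V'}$. The solution of $Va=h$, $i^*a=a_0$ satisfies
\[
\norm a_{1,\beta}\le C\big(\norm{a_0}_{1,\beta}+\tn h\big),\qquad \norm a_\beta\le C\big(\norm{a_0}_\beta+\norm h_\beta\big).
\]
\end{lemma}

\begin{proof}
Write $\delta=\tn{V'}$. The field $V'$ is continuous on $\Omega$, and
\[
\norm{V'(r,\cdot)}_{C^{1,\beta}(\Sigma)}\le C\delta\,\vartheta^{\alpha-\beta-1}.
\]
The right side is integrable in $r$ because $\alpha>\beta$. Hence trajectories exist and are unique in both directions up to the ends. They remain in $\Omega$ because $V$ is tangent to the wall. So $\Theta$ is bijective.

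The variational equation and Gronwall's inequality show that $\Theta(r,\cdot)-\mathrm{id}$ is $O(\delta)$ in $C^{1,\beta}(\Sigma)$, uniformly in $r$. They also give $|\p_rD_y(\Theta-\mathrm{id})|\le C\delta\vartheta^{\alpha-1}$. Thus $D_y(\Theta-\mathrm{id})$ has $C^\alpha$ seminorm $O(\delta)$ in $r$. Finally, the $r$-derivative of the angular part of $\Theta$ is $V'\circ\Theta$, which is $O(\delta)$ in $C^\alpha(\Omega)$. This proves the bound for $\Theta$, and the bound for $\Theta^{-1}$ follows since $\delta$ is small.

The solution of the transport equation is given by
\[
a\circ\Theta=a_0+\int_{r_b}^rh\circ\Theta\,dr .
\]
The $C^\beta$ estimate is immediate. The $r$-derivative of the integral is $h\circ\Theta\in C^\alpha$. Its $y$-gradient is $C^\beta$ in $y$, by the integrability of $\vartheta^{\alpha-\beta-1}$, and $C^\alpha$ in $r$, because $|D_yh|\le\tn h\,\vartheta^{\alpha-1}$. This gives the $C^{1,\beta}$ estimate.
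\end{proof}

\end{document}
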